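\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\flow}{\twoheadrightarrow}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ini}{\mathsf{ini}}
\newcommand{\Ini}{\mathsf{Ini}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\ff}{\mathsf{ff}}
\newcommand{\Ff}{\mathsf{Ff}}
\newcommand{\br}{\mathsf{bar}}
\newcommand{\fnc}{\mathsf{fnc}}
\newcommand{\tst}{\mathsf{tst}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\coh}{\mathit{coh}}
\newcommand{\prom}{\mathit{prom}}
\newcommand{\rstr}{\mathit{rstr}}
\newcommand{\last}{\mathit{last}}
\newcommand{\st}{\mathit{st}}
\newcommand{\prBar}{\mathit{prBar}}
\newcommand{\prFnc}{\mathit{prFnc}}
\newcommand{\prTst}{\mathit{prTst}}
\newcommand{\vr}{v_{\mathit{read}}}
\newcommand{\vo}{v_{\mathit{wOld}}}
\newcommand{\vn}{v_{\mathit{wNew}}}
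\newcommand{\load}[2]{#1:=\mathbf{load}\,#2}
\newcommand{\store}[2]{\mathbf{store}\;#1\;#2}
\newcommand{\dmb}{\mathbf{dmb}}
\newcommand{\asm}{\mathbf{asm}}
\newcommand{\skp}{\mathbf{skip}}

\title{Reasoning about Promises with Event Structures:\\ A Repair and a Short Proof of Soundness and Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Reasoning about Promises: A Repair and a Short Proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Promising semantics explain the reorderings of processors such as ARMv8 by letting a thread announce a write before executing it. Wehrheim, Bargmann and Dongol gave a reachability logic for such a semantics, with event structures as assertions, and stated that it is sound and complete. We give a short proof of this result after a repair. The result is false as printed; in particular, the rules miss a sequentially consistent outcome of store buffering with barriers. We correct two auxiliary definitions, prove soundness of all the original rules, and prove completeness once one load rule is added. Both theorems cover all programs and entire final states. The proof gives a timestamp to every event of an assertion. Each view then becomes the largest timestamp of certain events, each proof rule becomes a machine step, and one case analysis serves both theorems.
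\end{abstract}

\section{Introduction}

Operational models of weak memory often describe a thread by its \emph{views}, which are positions in a shared history of writes. To allow writes to take effect out of program order, they add \emph{promises}~\cite{Kang,Pulte}: a thread puts a message into the history early and \emph{fulfills} it when it arrives at the store.

Most program logics for these models prove safety~\cite{LV,SLR}. Wehrheim, Bargmann and Dongol~\cite{WBD} prove \emph{reachability}, in the style of incorrectness logic~\cite{OHearn}. Each thread builds an event structure on its own, and a final rule pairs the reads of each thread with the fulfills of the others. Their main result says that the final states described in this way are exactly the reachable ones.

Their soundness proof reconstructs a pre-state from a post-state in seven separate propositions. Their completeness proof is a second induction. It looks ahead to a thread's future loads and maintains four structural invariants over labels annotated with timestamps.

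\smallskip\noindent\textit{Contributions.}
(1)~We replace these arguments by a single one, based on \emph{timings}, which assign timestamps to fences, tests and register updates as well as to reads and writes. The conditions for extending a timing to a new event turn out to be the guard of the corresponding machine step. This gives both directions together, with no reconstruction of states and no look-ahead. Timings are defined edge by edge, so they also pass directly through parallel composition.
(2)~We show that the result of~\cite{WBD} cannot be proved literally. Two auxiliary definitions need correcting, after which the original rules are sound. They are \emph{not complete}, with or without these corrections. Our completeness theorem has the original statement, but for a calculus with one more load rule. We also determine exactly what is derivable without that rule.
(3)~We prove that the promises in the constructed execution are certifiable, a step which~\cite{WBD} only asserts. No result of~\cite{WBD} or of any other paper is assumed.

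\smallskip\noindent\textit{Overview.}
Section~\ref{sec:ex} gives the counterexample to completeness and illustrates timings. Sections~\ref{sec:sem} and~\ref{sec:es} recall the memory model and event structures. Section~\ref{sec:reason} presents the calculus, lists our changes and states the theorems. Appendix~\ref{app:ex} justifies the two corrections, and Appendix~\ref{app:proofs} contains the full proofs.

\section{Motivating Examples}\label{sec:ex}

Consider store buffering with barriers:
\[
\begin{array}{l@{\quad}||@{\quad}l}
\textbf{Thread 1} & \textbf{Thread 2}\\
\store{x}{1};\ \dmb;\ \load{a}{y} & \store{y}{1};\ \dmb;\ \load{b}{x}
\end{array}
\]
Running both stores, then both barriers, then both loads gives $a=b=1$. The rules of~\cite{WBD} cannot derive this outcome. To load $1$, each thread needs a read event for the other's write. The only rule that creates read events, \textsc{PR-ReadNew}, places them after the thread's last fence. The two local assertions therefore contain
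\[
\ff_1(x,1)\flow\fnc_1\flow\rd_2(y,1)
\qquad\text{and}\qquad
\ff_2(y,1)\flow\fnc_2\flow\rd_1(x,1).
\]
An interference free configuration must keep all these events and merge each read with its only matching fulfill. It then contains the cycle
\[
\ff_1(x,1)\flow\fnc_1\flow\ff_2(y,1)\flow\fnc_2\flow\ff_1(x,1),
\]
which no configuration may do. So Theorem~2 of~\cite{WBD} is false. Its proof claims that a newly read timestamp exceeds all timestamps in the current assertion, and this fails for the thread whose store comes second.

Our additional rule orders a new read only after the events on its own location, which removes the cycle. Take the memory $\ini,\langle x:=1\rangle_1,\langle y:=1\rangle_2$, with positions $0,1,2$. The assertion of Thread~2 then has, after $\ini$, the events
\[
\underset{2}{\ff_2(y,1)}\flow\underset{2}{\fnc_2}\flow\underset{2}{\br(b,x)}\twoheadleftarrow\underset{1}{\rd_1(x,1)},
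\]
where $\br(b,x)$ records the load. The numbers form a timing. A read or fulfill gets the position of its message, and any other event gets the maximum over its predecessors. The numbers under $\fnc_2$ and $\br(b,x)$ are precisely the views that the machine computes at the barrier and at the load.

\section{A Weak Memory Semantics with Promises}\label{sec:sem}

The model is that of~\cite{WBD}, a simplification of Promising-ARM/RISC-V~\cite{Pulte}.

\smallskip\noindent\emph{Syntax.}
We use $x,y$ for locations, $\kappa$ for values, $a,b$ for registers and $\tau,\sigma$ for threads. Threads have disjoint register sets $R(\tau)$. The \emph{atomic statements} are $\load{a}{x}$, $\store{x}{rv}$, $a:=\eta$, $\dmb$ and $\asm\,\beta$. Here $rv$ is a value or a register, and $\eta,\beta$ are expressions over registers $R(\eta),R(\beta)$. Programs are built from these and $\skp$ by sequencing, choice and iteration. Resolving the choices and unrolling the loops of $S$ gives a finite sequence of atomic statements, a \emph{path} of $S$. A terminating execution of $S$ executes one of its paths.

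\smallskip\noindent\emph{Timestamped state.}
A \emph{memory} $M$ is a finite sequence consisting of $M(0)=\ini$ followed by messages $\langle x:=\kappa\rangle_\tau$. Its positions are \emph{timestamps}. The message $\ini$ writes $0$ to every location. We call $t$ an \emph{$x$-timestamp} if $M(t)$ writes to $x$, and an interval \emph{$x$-free} if it contains no $x$-timestamp. The set $M_\tau$ contains the timestamps of the messages of $\tau$, and $\mathit{tids}(M)$ is the set of threads with a message in $M$. We write $\sqcup$ for maximum, with $\bigsqcup\emptyset=0$.

A state of thread $\tau$ consists of a set $\prom$ of timestamps, the views $\vr$, $\vo$, $\vn$, $v_C$ and $\coh(x)$, and a value and a view $v_a$ for each $a\in R(\tau)$. The view of an expression is $v_\eta=\bigsqcup_{a\in R(\eta)}v_a$. In the initial state $ts_\ini$, the set $\prom$ is empty and everything else is $0$. A thread has the following steps.
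\begin{itemize}
\item \textsc{Promise} appends a message of $\tau$ to $M$ and adds its timestamp to $\prom$.
\item \textsc{Read} executes $\load{a}{x}$ at an $x$-timestamp $t$ such that $(t,\vr\sqcup\coh(x)]$ is $x$-free. Register $a$ gets the value of $M(t)$. With $v=\vr\sqcup t$, the step sets $v_a$ and $\vr$ to $v$, and $\coh(x)$ to $\coh(x)\sqcup v$.
\item \textsc{Fulfill} executes $\store{x}{rv}$, where $rv$ has value $\kappa$, at some $t\in\prom$ with $M(t)=\langle x:=\kappa\rangle_\tau$ and $t>\coh(x)\sqcup\vn\sqcup v_C\sqcup v_{rv}$. It removes $t$ from $\prom$ and sets $\coh(x)$ to $t$ and $\vo$ to $\vo\sqcup t$.
\item \textsc{Fence} executes $\dmb$ and sets both $\vr$ and $\vn$ to $\vr\sqcup\vo$.
\item \textsc{Register} executes $a:=\eta$, giving $a$ the value of $\eta$ and the view $v_a\sqcup v_\eta$.
\item \textsc{Assume} executes $\asm\,\beta$ if $\beta$ is true, and sets $v_C$ to $v_C\sqcup v_\beta$.
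\end{itemize}
A program state $\langle\vec T,M\rangle$ consists of a memory and, for each thread, its remaining program and its state. A \emph{program step} is a thread step whose result is \emph{certifiable}: by further steps of its own, promises included, that thread can make its set $\prom$ empty. Throughout, threads $\tau_1,\dots,\tau_n$ run programs $S_1,\dots,S_n$, starting from $\vec T_0(\tau_i)=(S_i,ts_\ini)$ and $M_0=\langle\ini\rangle$.

\section{Event Structures}\label{sec:es}

Assertions are flow event structures~\cite{BC,GG}, extended in~\cite{WBD} by location restrictions.

\smallskip\noindent\emph{Notation.}
A \emph{memory event} is labelled $\ini$, $\rd_\sigma(x,\kappa)$ (a read) or $\ff_\sigma(x,\kappa)$ (a fulfill). It \emph{names} the message $\ini$ in the first case and $\langle x:=\kappa\rangle_\sigma$ in the other two. It is an \emph{$x$-event} if this message writes to $x$, and $\Act^x$ is the set of labels of $x$-events. An \emph{internal event} is labelled $\br(a,x)$ or $\br(a,\eta)$ (a bar), $\fnc_\tau$ (a fence) or $\tst_\tau(\beta)$ (a test). A dot in a label stands for any argument.

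\begin{definition}
An \emph{event structure} $\cE$ is a finite set $E$ of labelled events with an irreflexive \emph{flow} relation $\flow$, a symmetric \emph{conflict} relation $\#$, and a set of locations $\Lambda(d,e)$, the \emph{restriction}, for each pair of events.

A \emph{configuration} is a set $C\subseteq E$ that has no flow cycle and no conflict and is \emph{left-closed}: if $d\flow e$ with $e\in C$ and $d\notin C$, then some $f\in C$ has $d\mathrel{\#}f$ and $f\flow e$.
\end{definition}

We write $\cE_C$ for $\cE$ restricted to $C$, and $\Ini$ for the structure with the single event $e_\ini$, labelled $\ini$. Event $d$ \emph{precedes} $e$, and $e$ \emph{follows} $d$, if $d\flow^+e$. A \emph{chain} is a set on which $\flow^+$ is a strict total order. Only conflict-free structures need to be composed.

\begin{definition}[Parallel composition]
The events of $\cE_1\|\cdots\|\cE_n$ are the following tuples $(e_1,\dots,e_n)$ with $e_i\in E_i\cup\{*\}$:
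\begin{itemize}
\item the tuple of initial events, labelled $\ini$;
\item tuples with one non-initial event and $*$ elsewhere, labelled as that event;
\item \emph{synchronised} tuples, with one entry labelled $\ff_\sigma(x,\kappa)$, at least one labelled $\rd_\sigma(x,\kappa)$, and $*$ elsewhere, labelled $\ff_\sigma(x,\kappa)$.
\end{itemize}
We have $d\flow e$ if $d_i\flow_i e_i$ for some $i$, and $\Lambda(d,e)=\bigcup_i\Lambda_i(d_i,e_i)$, where $*$ contributes nothing. Distinct tuples conflict if they agree in an entry other than $*$. The $\cE_i$ are \emph{synchronisable} if each of their reads occurs in a synchronised tuple.
\end{definition}

\begin{definition}\label{def:if}
A configuration $C$ of $\cE_1\|\cdots\|\cE_n$ is \emph{interference free} if
\begin{enumerate}
\item every event of every $\cE_i$ occurs in a tuple of $C$;
\item some strict total order $\prec$ on the memory events of $\cE_C$ extends $\flow^+$ and has no $x$-event $e$ with $d\prec e\prec f$ and $x\in\Lambda(d,f)$;
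\item no tuple of $C$ consists of a read alone.
\end{enumerate}
\end{definition}

\section{Reasoning}\label{sec:reason}

\subsection{Semantics of Assertions}

Let $\Ff_\tau$ be the set of fulfills of $\tau$ in $\cE$, and $\Ff^x_\tau$ the set of those on $x$. Let $\prFnc_\tau$, $\prTst_\tau$ and $\prBar_a$ be the sets of memory events that precede an event labelled $\fnc_\tau$, $\tst_\tau(\cdot)$ and $\br(a,\cdot)$, respectively. Let $\prBar_\tau=\bigcup_{a\in R(\tau)}\prBar_a$, and let $\prBar^x_\tau$ contain the memory events that precede some $\br(a,x)$ with $a\in R(\tau)$.

Bars have values. The \emph{source} of a $\br(a,x)$ event is the last $x$-event among its direct predecessors, and the bar has the value that its source writes. A $\br(a,\eta)$ event has the value of $\eta$, where each register $b$ stands for the last $\br(b,\cdot)$ among the direct predecessors. Finally, $\sem a_\cE$ is the value of the last $\br(a,\cdot)$ event in $\cE$; this extends to expressions. A missing bar counts as $0$.

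For a state $ts$ of $\tau$, we have $\langle ts,M\rangle\in\sem\cE$ if some map $\psi$ from memory events to timestamps of $M$ satisfies the following.
\begin{description}
\item[(1a)] Each memory event $e$ names $M(\psi(e))$.
\item[(1b)] If $d$ precedes $e$, then $\psi(d)<\psi(e)$.
\item[(1c)] If $x\in\Lambda(d,e)$, then the open interval $(\psi(d),\psi(e))$ is $x$-free.
\item[(1d)] If $e\in\Ff^x_\sigma$, then every $x$-timestamp in $M_\sigma$ below $\psi(e)$ lies in $\psi(\Ff_\sigma)$.
\item[(2)] $\prom=M_\tau\setminus\psi(\Ff_\tau)$.
\item[(3)] Each view is the maximum of $\psi$ on the set shown:
\[
\begin{array}{r@{\ :\ }l@{\qquad}r@{\ :\ }l}
v_a&\prBar_a & \coh(x)&\Ff^x_\tau\cup\prBar^x_\tau\\
v_C&\prTst_\tau & \vn&\prFnc_\tau\cap(\Ff_\tau\cup\prBar_\tau)\\
\vo&\Ff_\tau & \vr&(\prFnc_\tau\cap\Ff_\tau)\cup\prBar_\tau
\end{array}
\]
\item[(4)] Each $a\in R(\tau)$ has the value $\sem a_\cE$.
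\end{description}
We write $\langle\vec T,M\rangle\in\sem\cE$ if one $\psi$ does this for all threads.

\subsection{Proof Rules}

Fix a thread $\tau$. The set $\last_A(\cE)$ contains, for each label in $A$, the flow-maximal events with that label. The structure $\cE\oplus\alpha$ has one new event, labelled $\alpha$, with flows from $\last_A(\cE)$ for the set $A$ given below. Five rules have the form $[\cE]\ c\ [\cE\oplus\alpha]$:
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\text{rule}&c&\text{premise}&\alpha&A\\\hline
\textsc{PR-Write}&\store{x}{\kappa}&&\ff_\tau(x,\kappa)&\Act^x,\ \fnc_\tau,\ \tst_\tau(\cdot)\\
\textsc{PR-WriteR}&\store{x}{a}&\sem a_\cE=\kappa&\ff_\tau(x,\kappa)&\Act^x,\ \fnc_\tau,\ \tst_\tau(\cdot),\ \br(a,\cdot)\\
\textsc{PR-Fence}&\dmb&&\fnc_\tau&\text{all labels except tests}\\
\textsc{PR-Registers}&a:=\eta&&\br(a,\eta)&\br(b,\cdot)\text{ for }b\in R(\eta)\cup\{a\}\\
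\textsc{PR-Assume}&\asm\,\beta&\sem\beta_\cE=\mathsf{true}&\tst_\tau(\beta)&\br(b,\cdot)\text{ for }b\in R(\beta)
\end{array}
\]
For $\alpha=\br(a,x)$, the set $A$ consists of $\Act^x$, $\fnc_\tau$ and $\br(\cdot,\cdot)$. The operator $\rstr^x_e$ adds $x$ to $\Lambda(e,f)$ for every \emph{target} $f\in(\prFnc_\tau\cap\Ff_\tau)\cup\prBar_\tau\cup\Ff^x_\tau$. There are two rules for $[\cE]\ \load{a}{x}\ [\cF]$ in~\cite{WBD}.
\begin{itemize}
\item \textsc{PR-ReadEx}: $\cF=\rstr^x_e(\cE\oplus\br(a,x))$, where $e$ is the last $x$-event of $\cE$.
\item \textsc{PR-ReadNew}: $\cF=(\cE\oplus\cE')\oplus\br(a,x)$, where $\cE'$ is a chain of new reads that name messages of other threads and end with one on $x$. Here $\cE\oplus\cE'$ is the union of the two structures, in which each new read, on $y$ say, also gets flows from $\last_A(\cE)$ for $A=\{\ini,\ff_\tau(y,\cdot),\fnc_\tau,\br(\cdot,\cdot)\}$.
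\end{itemize}
We add a third, which creates one read and then proceeds like \textsc{PR-ReadEx}.
\begin{itemize}
\item \textsc{PR-ReadAny}: $\cF=\rstr^x_e((\cE\oplus\rd_\sigma(x,\kappa))\oplus\br(a,x))$, where $\sigma\ne\tau$ and $e$ is the new read, added with $A=\Act^x$.
\end{itemize}
The rules for sequencing, choice and iteration derive $[\cE]\ S\ [\cF]$ exactly when the rules above lead from $\cE$ to $\cF$ along a path of $S$. Rule \textsc{Parallel} concludes $[\Ini]\ S_1\|\cdots\|S_n\ [\cE_C]$ from triples $[\Ini]\ S_i\ [\cE_i]$ with synchronisable $\cE_i$ and an interference free configuration $C$ of their composition.

\smallskip\noindent\emph{Differences from~\cite{WBD}.}
Besides adding \textsc{PR-ReadAny}, we have made two corrections (see Appendix~\ref{app:ex}).
\begin{description}
\item[(C1)] A restriction may be placed on a pair of events that no flow joins. It excludes the locations in $\Lambda(d,e)$, whereas the printed form of (1c) has the location of $d$.
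\item[(C2)] The set $\prBar^x_\tau$ refers to bars on $x$. The printed definition takes the $x$-events in $\prBar_\tau$.
\end{description}
We have also made precise the values of bars and the meaning of $\last$ for repeated labels, kept only a thread's own registers in its state, and included the flow from $e_\ini$ to new reads that the examples of~\cite{WBD} draw.

\subsection{Soundness and Completeness}

\begin{theorem}[Soundness]\label{thm:sound}
Suppose $[\Ini]\ S_i\ [\cE_i]$ is derivable for each $\tau_i$, and $C$ is an interference free configuration of $\cE_1\|\cdots\|\cE_n$. Let $\mathit{tids}(M)\subseteq\{\tau_1,\dots,\tau_n\}$, and let $\vec T(\tau_i)=(\skp,ts_i)$ with $\langle ts_i,M\rangle\in\sem{\cE_C}$ and $ts_i.\prom=\emptyset$ for all $i$. Then $\langle\vec T_0,M_0\rangle\to^*\langle\vec T,M\rangle$.
\end{theorem}

All three load rules are allowed here, so the theorem covers the original calculus. Unlike~\cite[Theorem~1]{WBD}, it does not require every thread to write.

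\begin{theorem}[Completeness]\label{thm:complete}
Suppose $\langle\vec T_0,M_0\rangle\to^*\langle\vec T,M\rangle$, where $\vec T(\tau_i)=(\skp,ts_i)$ and $ts_i.\prom=\emptyset$ for all $i$. Then there are derivable triples $[\Ini]\ S_i\ [\cE_i]$ with synchronisable $\cE_i$, and an interference free configuration $C$ of $\cE_1\|\cdots\|\cE_n$, such that $\langle\vec T,M\rangle\in\sem{\cE_C}$. The only load rules needed are \textsc{PR-ReadEx} and \textsc{PR-ReadAny}.
\end{theorem}

The two theorems are the two directions of the same three equivalences. An execution amounts to one run per thread over the final memory (Lemma~\ref{lem:runs}). Such a run amounts to a local proof with a timing (Proposition~\ref{prop:local}). Local timings amount to a timing of a configuration (Proposition~\ref{prop:glue}).

\section{Related Work}

Promises were introduced by Kang et al.~\cite{Kang}. Pulte et al.~\cite{Pulte} show for their ARMv8 model that promises can be made first and that certification does not affect final outcomes. Lemma~\ref{lem:runs} is the counterpart of these facts for the present model. Its replay argument is related to the certification construction of Podkopaev et al.~\cite{IMM}. The idea that a view is the largest timestamp among the events ordered before an instruction also underlies the comparison with the axiomatic model in~\cite{Pulte}. Timings are a variant of Lamport's logical clocks~\cite{Lamport}.

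The closest work is~\cite{WBD}, which contains the only earlier proof for this calculus that we know of. Besides the calculus, we take two constructions from it: running the threads one after another once all promises are made, and forming a configuration by grouping events with equal timestamps.

Among safety logics, Svendsen et al.~\cite{SLR} treat promises directly. AxSL~\cite{AxSL} runs each thread against a fixed execution graph, much as we run it against a fixed memory. Reachability triples go back to de Vries and Koutavas~\cite{VK} and O'Hearn~\cite{OHearn}. Other concurrent incorrectness logics, with different assertion languages, are due to Raad et al.~\cite{CISL} and to Moine et al.~\cite{Mizzle}, who also prove completeness.

\section{Conclusion}

With two corrected definitions and one more load rule, the logic of Wehrheim, Bargmann and Dongol describes exactly the reachable final states. Once every event has a timestamp, a local proof can be read as a run of the thread and a run as a local proof. The reads that \textsc{PR-ReadNew} introduces ahead of time, and the invariants needed to manage them, are then unnecessary.

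\appendix

\section{Further Examples}\label{app:ex}

\paragraph{Restrictions without flows (C1).}
Consider
\[
\store{y}{1};\ \store{x}{1};\ \dmb;\ \load{a}{y}\quad\|\quad\store{y}{2}
\]
and apply \textsc{PR-ReadEx} with source $\ff_1(y,1)$. This event precedes no memory event. If $\rstr$ only marks existing flows, it does nothing, and the assertion admits $a=1$ with the memory $\ini,\langle y:=1\rangle_1,\langle y:=2\rangle_2,\langle x:=1\rangle_1$. But over this memory the fence sets $\vr=3$, so \textsc{Read} rejects timestamp~$1$ and soundness fails. If $\rstr$ instead inserts the flow $\ff_1(y,1)\flow\ff_1(x,1)$, completeness fails: Thread~1 alone can reach the memory $\ini,\langle x:=1\rangle_1,\langle y:=1\rangle_1$, which this flow excludes.

\paragraph{Coherence views (C2).}
The program $\store{y}{1};\ \load{a}{y};\ \load{b}{x}$ ends with $\coh(x)=1$. Its only $x$-event is $e_\ini$, so the printed definition gives $\coh(x)=0$ and both theorems fail. Our definition agrees with the worked example in~\cite[Fig.~5]{WBD}.

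\section{Proofs of Soundness and Completeness}\label{app:proofs}

Fix a memory $M$ with $\mathit{tids}(M)\subseteq\{\tau_1,\dots,\tau_n\}$.

\subsection{Properties of the Operational Semantics}

Three facts follow by inspection of the steps. Every view is a timestamp of the current memory. The views $\vr$, $v_C$ and $\coh(x)$ never decrease. The view $\coh(x)$ is at most $\vr$ or is an $x$-timestamp.

An \emph{$M$-run} of $\tau$ executes a path of its program over $M$, without \textsc{Promise} steps or certification. It starts from $ts_\ini$ with $\prom$ replaced by $M_\tau$.

\begin{lemma}\label{lem:runs}
Let $\vec T(\tau_i)=(\skp,ts_i)$ with $ts_i.\prom=\emptyset$ for all $i$. Then $\langle\vec T_0,M_0\rangle\to^*\langle\vec T,M\rangle$ if and only if each $\tau_i$ has an $M$-run ending in $ts_i$.
\end{lemma}

\begin{proof}
Given an execution, take the non-promise steps of $\tau_i$ and perform them over $M$, with its later promises already in $\prom$. Each guard inspects only messages that were present at the time, so it remains true.

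Conversely, promise $M(1),M(2),\dots$ in order and then perform the runs one after another. Each step of a run is certified by the rest of that run. It remains to certify the promise of $M(k)$, made by $\tau$ say, when the memory is $M(0),\dots,M(k)$.

Call a timestamp \emph{low} if it is at most $k$. Cut the run of $\tau$ after its last store at a low timestamp. We replay this prefix from the shorter memory, keeping the following the same as in the run: the low promises, each view that is low in the run, and the value of each register whose view is low in the run.
\begin{itemize}
\item A store at a low $t$ has only low views in its guard, so the replay fulfills $t$ too. At any other store, the replay makes a new promise and fulfills it at once.
\item At a load with $\vr\sqcup t$ low, the guard and the third fact give $\coh(x)\le\vr\sqcup t$. So the guard is the same in the replay, which reads $t$ too. At any other load, the replay reads its latest message on $x$.
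\item A test has a low view, since $v_C$ is still low at the last store. So it succeeds in the replay. Fences and assignments have no guard.
\end{itemize}
At the ``other'' stores and loads, the run writes no low view. In all remaining cases, a written view is a maximum of old views and possibly $t$, and is low only if all of these are. So the agreement is preserved. The replay ends with no promises, since the prefix fulfills all low ones.\qed
\end{proof}

\subsection{Timings}

Call $\cE$ \emph{derived} if the local rules of a thread $\tau$ produce it from $\Ini$. Its fulfills then name messages of $\tau$, and its reads name messages of other threads. By induction on the derivation:
\begin{description}
\item[(D1)] No rule adds a flow into an existing event, and $\cE$ is acyclic.
\item[(D2)] Every read precedes a bar. If \textsc{PR-ReadNew} is not used, every read on $x$ precedes a $\br(\cdot,x)$ event.
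\item[(D3)] The $x$-events form a chain, to which new ones are added at the end. So do the $\br(a,\cdot)$ events.
\end{description}
For (D3), note that the reads added by \textsc{PR-ReadNew} follow all old bars, hence all old reads.

\begin{definition}
A \emph{timing} is a map $h$ from all events to timestamps of $M$ that satisfies (1a) and (1c) on memory events, and such that
\begin{align*}
h(e)&>h(d)\ \text{ for all }d\flow e&&\text{if $e$ is a memory event},\\
h(e)&=\textstyle\bigsqcup\{h(d)\mid d\flow e\}&&\text{if $e$ is internal}.
\end{align*}
\end{definition}

Consider an acyclic structure with no flow into its initial event. Induction along the flow shows that the maps $\psi$ satisfying (1a)--(1c) are exactly the restrictions of timings to memory events. The timing is recovered as
\begin{equation}\label{eq:height}
h(e)=\textstyle\bigsqcup\{\psi(d)\mid d\text{ is a memory event and }d\flow^*e\}.\tag{T}
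\end{equation}

Write $h[A]$ for the maximum of $h$ over the events labelled in $A$. Since $h$ is monotone along flows, this is also its maximum over $\last_A(\cE)$. For derived $\cE$, let $\st(\cE,h)$ be the state with $\prom=M_\tau\setminus h(\Ff_\tau)$, register values $\sem a_\cE$, and views
\[
\begin{array}{r@{\ =\ }l@{\qquad}r@{\ =\ }l}
v_a&h[\br(a,\cdot)] & \coh(x)&h[\ff_\tau(x,\cdot),\ \br(\cdot,x)]\\
v_C&h[\tst_\tau(\cdot)] & \vn&h[\fnc_\tau]\\
\vo&h[\ff_\tau(\cdot,\cdot)] & \vr&h[\fnc_\tau,\ \br(\cdot,\cdot)].
\end{array}
\]
In this state $v_a\le\vr$ and $\vn\le\vr$. Moreover,
\begin{equation}\label{eq:coh}
\vr\sqcup\coh(x)=\vr\sqcup h[\Act^x],\tag{V}
\end{equation}
since by (D2) both sides equal $\vr\sqcup h[\ff_\tau(x,\cdot)]$. In the next lemma and proposition, views refer to $\st(\cE,h)$.

\begin{lemma}\label{lem:load}
Let a load rule lead from a derived $\cE$ to $\cF$, adding a bar $f$ on $x$ with source $e$. Let $g$ extend a timing $h$ of $\cE$ and meet all conditions on a timing of $\cF$, except perhaps the restrictions just added by $\rstr$. Then $g(f)=\vr\sqcup g(e)$, and $g$ is a timing if and only if $(g(e),g(f)]$ is $x$-free.
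\end{lemma}

\begin{proof}
The formula for $g(f)$ holds because $e$ is the last $x$-event. In \textsc{PR-ReadNew}, $e$ follows all old fences and bars. So the interval is empty, and this rule does not use $\rstr$.

In the other two rules, the targets of $\rstr$ are the memory events preceding $f$, because $f$ follows all fences, $x$-events and other bars. By~\eqref{eq:height}, their largest timestamp is $g(f)$. The new restrictions therefore say that $(g(e),g(f))$ is $x$-free. If $g(f)>g(e)$, a target with timestamp $g(f)$ is not an $x$-event, so $g(f)$ is not an $x$-timestamp either.\qed
\end{proof}

\begin{proposition}[Local proofs are runs]\label{prop:local}
Let $S$ be the program of $\tau$.
\begin{enumerate}
\item[(a)] If $[\Ini]\ S\ [\cE]$ is derivable and $h$ is a timing of $\cE$, then some $M$-run of $\tau$ ends in $\st(\cE,h)$.
\item[(b)] If an $M$-run of $\tau$ ends without promises, then it ends in $\st(\cE,h)$ for some such $\cE$ and $h$, where $\cE$ is derived without \textsc{PR-ReadNew}.
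\end{enumerate}
\end{proposition}

\begin{proof}
We use induction along the path. An $M$-run starts in $\st(\Ini,0)$. Suppose the current state is $\st(\cE,h)$. For~(a), we are given the next assertion $\cF$ and a timing $g$ of it that extends $h$; by (D1), the final timing restricts to a timing of each earlier assertion. We must find a step to $\st(\cF,g)$. For~(b), we are given the step and must find $\cF$ and $g$. Let $f$ be the last event that the rule adds.

\smallskip\noindent\emph{Fence, assignment, test.}
Here $f$ is internal, so $h$ extends to exactly one timing $g$.
For $\dmb$, (D2) gives $g(f)=\vr\sqcup\vo$, which becomes the new $\vr$ and $\vn$.
For $a:=\eta$, we get $g(f)=v_a\sqcup v_\eta\le\vr$, so only $a$ changes, to the value of $\eta$ with view $g(f)$.
For $\asm\,\beta$, the premise of the rule is the guard of the step, and $g(f)=v_\beta$ is joined to $v_C$.
These are the steps \textsc{Fence}, \textsc{Register} and \textsc{Assume}.

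\smallskip\noindent\emph{Store.}
Let $rv$ have the value $\kappa$. Setting $g(f)=t$ gives a timing if and only if
\[
M(t)=\langle x:=\kappa\rangle_\tau\quad\text{and}\quad t>h[\Act^x]\sqcup\vn\sqcup v_C\sqcup v_{rv}.
\]
This is the guard of \textsc{Fulfill}, with $t>h[\Act^x]$ in place of ``$t\in\prom$ and $t>\coh(x)$''.

For~(a), let $t>h[\Act^x]$. No old fulfill has timestamp $t$, as it would be an $x$-event, so $t\in\prom$. If $d$ is a $\br(\cdot,x)$ event with source $e$, then $(h(e),h(d)]$ is $x$-free, by Lemma~\ref{lem:load} for the rule that added $d$. The $x$-timestamp $t>h(e)$ therefore exceeds $h(d)$. Hence $t>\coh(x)$. For~(b), the second part of (D2) gives $h[\Act^x]\le\coh(x)<t$. In both cases, adding $f$ removes $t$ from $\prom$ and joins it to $\coh(x)$ and $\vo$, as \textsc{Fulfill} does.

\smallskip\noindent\emph{Load.}
Let $g$ be as in Lemma~\ref{lem:load}, and let $t=g(e)$. Since $t\ge h[\Act^x]$, equation~\eqref{eq:coh} gives
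\[
(t,\ \vr\sqcup\coh(x)]=(t,\ \vr\sqcup t]=(g(e),g(f)].
\]
So $g$ is a timing if and only if \textsc{Read} is enabled at $t$. Adding $f$ gives $a$ the value of $M(t)$, sets $v_a$ and $\vr$ to $g(f)=\vr\sqcup t$, and joins this to $\coh(x)$, as \textsc{Read} does. This proves~(a).

For~(b), it remains to choose a rule whose source can be given the timestamp $t$ that the step reads. The number $h[\Act^x]$ is an $x$-timestamp, and by~\eqref{eq:coh} it is at most $\vr\sqcup\coh(x)$. So the guard gives $h[\Act^x]\le t$. If equality holds, use \textsc{PR-ReadEx}. Otherwise $\tau$ has not fulfilled $t$, and it never will, because $\coh(x)\ge t$ after the load. As the run ends without promises, $M(t)$ belongs to another thread. Use \textsc{PR-ReadAny} with a read that names $M(t)$ and has timestamp $t$.\qed
\end{proof}

Now let $\cE_1,\dots,\cE_n$ be derived for $\tau_1,\dots,\tau_n$. Call a set $C$ of events of their composition an \emph{exact cover} if each local event $e$ occurs in exactly one tuple $\hat e\in C$. Every interference free configuration is an exact cover, because tuples that share an event conflict.

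\begin{proposition}[Timings compose]\label{prop:glue}
Let $C$ be an exact cover, let $h$ map $C$ to timestamps of $M$, and put $h_i(e)=h(\hat e)$ for $e\in E_i$. Then $h$ is a timing of $\cE_C$ if and only if each $h_i$ is a timing of $\cE_i$. In that case $C$ is a configuration, and the state of $\tau_i$ that conditions (2)--(4) determine from $\cE_C$ and $h$ is $\st(\cE_i,h_i)$.
\end{proposition}

\begin{proof}
The flows and restrictions of $\cE_C$ are the images of the local ones under $e\mapsto\hat e$. A memory event names the same message as its tuple. An internal event is alone in its tuple, so its direct predecessors in $\cE_C$ are the images of its local ones. The two sets of conditions on timings are therefore the same.

A timing never decreases along a flow, and increases on entering a memory event. So a cycle in $C$ would consist of internal events and lie in one $\cE_i$, contrary to (D1). An exact cover has no conflicts. If $d\notin C$ flows to $e\in C$ through entry $i$, then the tuple of $C$ containing $d_i$ conflicts with $d$ and flows to $e$. Thus $C$ is a configuration.

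Let $\tau=\tau_i$. The fulfills and internal events of $\tau$ in $\cE_C$ are the images of those in $\cE_i$. This settles $\prom$. It also settles the register values, which depend only on the direct predecessors of bars and on the chains (D3). By~\eqref{eq:height}, the maximum of $h$ on $\prBar_a$ is $h_i[\br(a,\cdot)]$, and likewise for $\prBar_\tau$, $\prBar^x_\tau$, $\prTst_\tau$ and $\prFnc_\tau$. This settles all views, provided the intersections in the sets for $\vn$ and $\vr$ do not lose the value $h_i[\fnc_\tau]$. If that value is positive, then by~\eqref{eq:height} it is the timestamp of a fulfill or read $d$ that precedes a fence in $\cE_i$. By (D2), $\hat d$ lies in $\prFnc_\tau\cap(\Ff_\tau\cup\prBar_\tau)$, and hence in both sets.\qed
\end{proof}

\subsection{Soundness}

\begin{proof}[of Theorem~\ref{thm:sound}]
Fix $i$. The map $\psi$ that witnesses $\langle ts_i,M\rangle\in\sem{\cE_C}$ extends by~\eqref{eq:height} to a timing $h$. By Proposition~\ref{prop:glue}, $h_i$ is a timing of $\cE_i$ and $ts_i=\st(\cE_i,h_i)$. By Proposition~\ref{prop:local}(a), $\tau_i$ has an $M$-run ending in $ts_i$. Now apply Lemma~\ref{lem:runs}.\qed
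\end{proof}

\subsection{Completeness}

\begin{proof}[of Theorem~\ref{thm:complete}]
Lemma~\ref{lem:runs} and Proposition~\ref{prop:local}(b) give triples $[\Ini]\ S_i\ [\cE_i]$ and timings $h_i$ with $ts_i=\st(\cE_i,h_i)$. By (1a) and (D3), $h_i$ is injective on memory events. For each timestamp $t$ of $M$, form the tuple whose $i$th entry is the memory event of $\cE_i$ with timestamp $t$, or $*$ if there is none. For $t=0$ this is the initial tuple. For $t>0$, the writer of $M(t)$ contributes a fulfill, because it has no promises left, and all other events in the tuple are matching reads.

Let $C$ consist of these tuples and one tuple for each internal event. This is an exact cover in which every read is synchronised, so the $\cE_i$ are synchronisable. The $h_i$ agree on each tuple and thus define a map $h$ on $C$. By Proposition~\ref{prop:glue}, $h$ is a timing, $C$ is a configuration, and (2)--(4) hold for every $ts_i$. Condition (1d) holds because every positive timestamp belongs to a fulfill. Finally, order the memory events of $C$ by their timestamps. By (1b) and (1c), this order is as Definition~\ref{def:if} requires, so $C$ is interference free.\qed
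\end{proof}

\section{Completeness without the New Rule}

This appendix is not needed for the two theorems. It shows how much of completeness holds for the original rules, with corrections (C1) and (C2).

Call a load \emph{foreign} if it reads a message of another thread. Call an $M$-run \emph{tame} if the following holds for each of its foreign loads, say of $y$ at $t$: the first step after which $\vr\ge t$ is a foreign load, and no store to $y$ lies between that step and the given load.

\begin{proposition}
A final state as in Theorem~\ref{thm:complete} satisfies its conclusion with the original rules alone if and only if each $\tau_i$ has a tame $M$-run ending in $ts_i$.
\end{proposition}

\begin{proof}
Given such derivations, take the runs from the proof of Theorem~\ref{thm:sound}. The source of a foreign load of $y$ at $t$ was created by \textsc{PR-ReadNew}, at a foreign load that raised $\vr$ from below $t$ to at least $t$. The source is still the last $y$-event when it is used, so no store to $y$ came in between.

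Conversely, repeat the proof of Proposition~\ref{prop:local}(b) on a tame run. At a foreign load with $t>\vr$, use \textsc{PR-ReadNew}. Its chain lists, in increasing order and without restrictions, the timestamps in $(\vr,t]$ read by this or a later foreign load. By the guard of that load, each of them exceeds the thread's earlier stores to the same location, so the timing extends.

Every other load finds an event with its timestamp already present: by tameness if it is foreign, and by the earlier argument otherwise. Hence $h[\Act^x]=t$ and \textsc{PR-ReadEx} applies. At a store to $x$, tameness implies that each read event on $x$ has already been used by a load. So $h[\Act^x]\le\coh(x)$, which is all that the store case needs. The configuration is then built as for Theorem~\ref{thm:complete}.\qed
\end{proof}

\end{document}
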